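\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Sgn}{Sgn}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Existence of time-periodic solutions to the plane Navier-Stokes equations with arbitrary boundary fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-periodic viscous flow in a bounded plane domain is studied when the fluxes through the boundary components are arbitrary and no symmetry is assumed. In a doubly connected domain, a solution is shown to exist for every period and for data of any size under a class of friction laws at the wall. The class contains Navier slip with friction in an explicit range, and adherence up to an arbitrarily high threshold for the wall vorticity. Without a body force the bounds are independent of the viscosity, and they yield time-periodic through-flows of an ideal fluid. Under the pure Dirichlet condition, existence is shown for any number of boundary components, provided the period is small. The Dirichlet problem with an arbitrary period is not settled.
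\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded smooth domain with boundary components $\Gamma_0,\ldots,\Gamma_m$. We look for $T$-time-periodic solutions to
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=f&&\text{in }\Omega\times\R,\\
&\Div u=0&&\text{in }\Omega\times\R,\\
&u\cdot n=a&&\text{on }\partial\Omega\times\R,
\end{aligned}\right.
\end{equation}
completed by a condition on the tangential velocity. The data are $T$-time-periodic and $\nu>0$. Incompressibility forces the sum of the fluxes $\int_{\Gamma_j}a$ to vanish. We impose no other restriction on them, so the holes of $\Omega$ may act as sources and sinks of any strength.

The existence theory for periodic flows with large data goes back to \textsc{Yudovich} \cite{Y60} and \textsc{Prodi} \cite{Prodi}. It rests on the energy inequality, which closes when every single flux vanishes. For large fluxes the required extension of the boundary data does not exist, as \textsc{Takeshita} \cite{Tak} showed. Global existence of stationary and periodic flows is among the problems listed by \textsc{Yudovich} in \cite{Y03}. The stationary flux problem in the plane was solved by \textsc{Korobkov}, \textsc{Pileckas} and \textsc{Russo} \cite{KPR}. It was extended to rough data by \textsc{Zhang} \cite{Zhang}, and to Navier slip with friction dominating the curvature by \textsc{Galdi} and \textsc{Yamamoto} \cite{GY}. These proofs depend on Bernoulli's law and on a maximum principle for the total head, and both fail for unsteady flows. In the periodic case, \textsc{Morimoto} \cite{Mor} treated symmetric domains and data, and results under the general flux condition were obtained in \cite{Kob,Oka,KOU}. To our knowledge, all periodic results with non-zero fluxes require a symmetry, or a restriction on the size of some part of the data.

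We prove two existence theorems without such assumptions. The first concerns doubly connected domains and a class of friction laws at the wall, and holds for every period. It is accompanied by an absorbing ball and an inviscid limit. The second concerns the Dirichlet condition in any domain, but requires a small period. We thus fall short of a complete answer: \emph{the Dirichlet problem with arbitrary fluxes and an arbitrary period remains open}.

The proof of the first theorem does not use the energy inequality. Under slip conditions the vorticity can be estimated by the maximum principle, a device familiar from \textsc{Yudovich} \cite{Y64}, \textsc{Clopeau}, \textsc{Mikeli\'c} and \textsc{Robert} \cite{CMR}, and \textsc{Mucha} \cite{Mucha}. This leaves the irrotational circulation around the hole uncontrolled, and the through-flow can pump energy into it. To control it we test the equations with $\nabla^\perp\chi$, where $\chi$ is a temperature transported backwards in time by the solution and held at $0$ and $1$ on the two walls. The inertial terms become a total time derivative, the flux disappears, and the wall friction is weighted by a heat flux of known sign. The second theorem combines the stationary bound of \cite{KPR} with an averaging argument in the spirit of \textsc{Simonenko} \cite{Sim}. There we split functions on the time torus into a steady and a purely oscillatory part, as in \textsc{Kyed} \cite{Kyed}.

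\section{Statement of the main results}

We regard $T$-time-periodic functions as functions on $\T:=\R/T\Z$, and put $Q:=\Omega\times\T$ and $\Sigma:=\partial\Omega\times\T$. The data $f$ and $a$ are smooth on $\overline Q$ and $\Sigma$, and $\int_{\partial\Omega}a(\cdot,t)=0$ for all $t$. We write $\omega:=\curl u$ for the vorticity and $u_\tau$ for the tangential velocity.

Suppose first that $\partial\Omega=\Gamma_0\cup\Gamma_1$. Define $H$ and $\Theta$ by
\[
\Delta H=0,\quad H|_{\Gamma_0}=0,\quad H|_{\Gamma_1}=1,\qquad\qquad -\Delta\Theta=1,\quad\Theta|_{\partial\Omega}=0,
\]
and introduce the constants
\begin{gather*}
E:=\int_\Omega|\nabla H|^2,\quad h_-:=\min_{\partial\Omega}|\nabla H|,\quad h_+:=\max_{\partial\Omega}|\nabla H|,\quad \ell:=\max_{\partial\Omega}|\nabla\Theta|,\\
\beta_\Omega:=\frac{1}{\ell\,(1+5h_+/h_-)},\qquad
\gamma:=\frac1{2\nu E}\max_t\big(\norm{f}_{L^1(\Gamma_1)}+\norm{\curl f}_{L^1(\Omega)}\big).
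\end{gather*}
By Hopf's lemma, $h_->0$. We complete \eqref{ns} with the wall law
\begin{equation}\label{law}
\omega=-\sigma,\qquad b_-(x,t,u_\tau)\le\sigma\le b_+(x,t,u_\tau)\qquad\text{on }\Sigma.
\end{equation}

\begin{defn}\label{admissible}
The law \eqref{law} is \emph{admissible} if $b_-\le b_+$ are real functions on $\Sigma\times\R$, lower and upper semicontinuous respectively, and there are constants $0\le\beta<\beta_\Omega$, $K\ge0$ and $s_0>0$ such that
\begin{gather}
|b_\pm(x,t,s)|\le\beta|s|+K\quad\text{for all }s,\label{growth}\\
b_-(x,t,s)\ge\gamma\ \text{ for }s\ge s_0,\qquad b_+(x,t,s)\le-\gamma\ \text{ for }s\le-s_0.\label{sign}
\end{gather}
\end{defn}

\begin{rem}
There are two main examples.

(i) \emph{Adherence up to a threshold.} Let $b\in C(\Sigma)$ and $\Lambda\ge\gamma$. The law $\sigma\in\Lambda\Sgn(u_\tau-b)$, with $\Sgn0=[-1,1]$, is admissible in every doubly connected domain. It imposes the Dirichlet condition $u_\tau=b$ wherever the wall vorticity is smaller than $\Lambda$ in modulus, and $\Lambda$ may be arbitrarily large. This is the friction condition of \textsc{Fujita} \cite{Fuj} with the vorticity in place of the shear stress.

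(ii) \emph{Navier slip.} Let $Du$ be the symmetric gradient and $\kappa$ the curvature of $\partial\Omega$. Since $2(Du\,n)\cdot\tau=\omega-2\kappa u_\tau+2\partial_\tau a$, the condition $2\nu(Du\,n)\cdot\tau+\alpha u_\tau=b$, with $\alpha,b\in C(\Sigma)$, is admissible whenever
\[
0<\alpha/\nu-2\kappa<\beta_\Omega\quad\text{on }\Sigma.
\]
This range does not depend on $a$, $b$, $f$ or $T$. For the annulus $1<|x|<1+\varepsilon$ one has $\varepsilon\beta_\Omega\to1/3$ as $\varepsilon\to0$.
\end{rem}

\begin{defn}\label{weak}
A \emph{weak time-periodic solution} to \eqref{ns}, \eqref{law} is a pair $u\in L^\infty(\T;W^{1,4}(\Omega))$, $\sigma\in L^\infty(\Sigma)$ such that $\Div u=0$, $u\cdot n=a$, $\omega\in L^\infty(Q)$, the inequalities in \eqref{law} hold almost everywhere, and
\begin{equation}\label{weakform}
\int_Q\big(-u\cdot\partial_t\varphi+(u\cdot\nabla u)\cdot\varphi+\nu\,\omega\curl\varphi\big)+\nu\int_\Sigma\sigma\varphi_\tau=\int_Qf\cdot\varphi
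\end{equation}
for all smooth $\varphi$ with $\Div\varphi=0$ and $\varphi\cdot n=0$.
\end{defn}

Our first theorem gives existence, together with a bound that is linear in the data.

\begin{thm}\label{main}
Let $\Omega$ be doubly connected and the wall law admissible. Then \eqref{ns}, \eqref{law} has a weak time-periodic solution with
\begin{equation}\label{bound}
\norm{u}_\infty+\norm{\omega}_\infty\le C\Big(K+s_0+\max_t\norm{a}_{C^1(\partial\Omega)}+\nu^{-1}\max_t\norm{f}_{C^1(\overline\Omega)}\Big),
\end{equation}
where $C$ depends only on $\Omega$ and $\beta$.
\end{thm}

Condition \eqref{sign} cannot be omitted; see Remark \ref{sharp}. The same method shows that the evolution is dissipative.

\begin{thm}\label{absorb}
In the setting of Theorem \ref{main}, let \eqref{sign} hold with some $\gamma'>\gamma$ in place of $\gamma$. There is a constant $R_0$ such that every smooth solution to \eqref{ns}, \eqref{law} on $\overline\Omega\times[0,\infty)$, periodic or not, satisfies
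\[
\limsup_{t\to\infty}\big(\norm{u(t)}_\infty+\norm{\omega(t)}_\infty\big)\le R_0.
\]
\end{thm}

If $f=0$, neither Definition \ref{admissible} nor \eqref{bound} involves $\nu$. We then obtain periodic flows of an ideal fluid through $\Omega$. The corresponding initial-value problem with the Navier condition at the inflow was studied in \cite{CA}.

\begin{cor}\label{euler}
Let $f=0$, and fix $a$ and an admissible law. Along a sequence $\nu\to0$, the solutions of Theorem \ref{main} converge uniformly to a time-periodic weak solution $u$ of the Euler equations with $u\cdot n=a$ and $\omega\in L^\infty(Q)$. It obeys the wall law at the inflow: there is $\sigma\in L^\infty(\Sigma)$, satisfying the inequalities in \eqref{law}, such that
\begin{equation}\label{inflow}
\int_Q\omega\,(\partial_t\eta+u\cdot\nabla\eta)+\int_\Sigma\sigma\eta\,a=0
\end{equation}
for all $\eta\in C^\infty(\overline Q)$ that vanish near the set $\{a\ge0\}\subset\Sigma$.
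\end{cor}

The last theorem concerns the Dirichlet condition. The force may contain a vibrating part of size $1/T$.

\begin{thm}\label{dirichlet}
Let $\Omega$ have any number of boundary components. Let $f_0,g$ on $\overline\Omega\times\R/\Z$ and $u_*$ on $\partial\Omega\times\R/\Z$ be smooth vector fields of the variables $(x,\theta)$, with $\int_{\partial\Omega}u_*\cdot n=0$ for all $\theta$. There is $T_0>0$ such that for $0<T<T_0$ the Navier-Stokes equations with
\[
f=\big(f_0+T^{-1}\partial_\theta g\big)(x,t/T),\qquad u=u_*(x,t/T)\ \text{ on }\Sigma
\]
have a weak solution $u\in C(\T;L^4(\Omega))\cap L^2(\T;W^{1,2}(\Omega))$.
\end{thm}

\section{Notation}

We put $v^\perp:=(-v_2,v_1)$, $\nabla^\perp:=(-\partial_2,\partial_1)$ and $\curl v:=\partial_1v_2-\partial_2v_1$. The outer unit normal is $n$, the tangent is $\tau:=n^\perp$, and $v_\tau:=v\cdot\tau$. The curvature is defined by $\partial_\tau n=\kappa\tau$. Observe that $(\nabla^\perp\chi)_\tau=\partial_n\chi$. By $d$ we denote a smooth function on $\overline\Omega$ that is positive in $\Omega$ and equals the distance to $\partial\Omega$ near the boundary.

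The average over one period is $\calp$, and $\calp_\perp:=\mathrm{Id}-\calp$. We write $\norm{\cdot}_q$ for the $L^q$-norm over the domain of the function in question. The letter $C$ stands for constants that may change from line to line.

\section{Reformulation in terms of the vorticity}

Throughout this section $\Omega$ is doubly connected.

\subsection{Representation of the velocity}

Let $\phi(\cdot,t)$ be harmonic with $\partial_n\phi=a$, and put $D:=\norm{\nabla\phi}_\infty$. Then $D\le C\max_t\norm{a}_{C^1(\partial\Omega)}$. For $\omega\in L^\infty(Q)$ and $c\in C(\T)$ we define
\begin{equation}\label{rep}
u[\omega,c]:=\nabla\phi+\nabla^\perp(cH+\Psi),\qquad\Delta\Psi=\omega,\quad\Psi|_{\partial\Omega}=0.
\end{equation}
This field is solenoidal, has vorticity $\omega$ and normal component $a$. At each time, every field with these properties has the form \eqref{rep}.

If $|\omega|\le M$, then $|\Psi|\le M\Theta$ by the maximum principle. Hence $u=u[\omega,c]$ satisfies
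\begin{equation}\label{slip}
|u_\tau-c\,\partial_nH|\le D+\ell M\quad\text{on }\Sigma.
\end{equation}
Here $\partial_nH>0$ on $\Gamma_1$ and $\partial_nH<0$ on $\Gamma_0$. From $|\Omega|=\int_{\partial\Omega}|\partial_n\Theta|$ and $2E=\int_{\partial\Omega}|\partial_nH|$ we also get
\begin{equation}\label{geom}
|\Omega|/E\le2\ell/h_-.
\end{equation}

\subsection{The adjoint transport operator}

Let $\calw$ be the space of all $\zeta\in L^4(\T;W^{2,4}(\Omega))\cap W^{1,4}(\T;L^4(\Omega))$ that vanish on $\Sigma$. For a solenoidal field $u\in L^\infty(Q)$ we put
\[
L_u:=\partial_t+u\cdot\nabla+\nu\Delta.
\]

\begin{lem}\label{adjoint}
For each $q\in L^4(Q)$ there is a unique $\zeta\in\calw$ with $L_u\zeta=-q$. It satisfies
\begin{equation}\label{L1}
\nu\norm{\partial_n\zeta}_{L^1(\Sigma)}\le\norm{q}_1,\qquad\norm{\zeta}_1\le C_\Omega\,\nu^{-1}\norm{q}_1,
\end{equation}
with $C_\Omega$ depending only on $\Omega$.
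\end{lem}

\begin{proof}
By periodic maximal regularity for the Dirichlet Laplacian \cite{AB}, the operator $\partial_t+\nu\Delta:\calw\to L^4(Q)$ is an isomorphism, and $u\cdot\nabla$ is a compact perturbation. Since $u$ is solenoidal and $\zeta$ vanishes on $\Sigma$, the drift gives no contribution when the equation is tested with $\zeta$ or with its negative part. Therefore $L_u$ is injective, hence bijective, and $q\ge0$ implies $\zeta\ge0$. In that case $\partial_n\zeta\le0$, and integration over $Q$ gives $-\nu\int_\Sigma\partial_n\zeta=\int_Qq$. Splitting a general $q$ into its positive and negative parts, we obtain the first estimate.

For $t<t'$, let $S(t,t')$ be the solution operator of $L_u\zeta=0$ with zero boundary values and terminal data at time $t'$. The drift drops out of the $L^1$ and $L^2$ estimates. Thus $S(t,t')$ is a contraction in $L^1$, and its norm in $L^2$ is at most $e^{-\nu\lambda_1r}$. Here $r=t'-t$, and $\lambda_1$ is the first Dirichlet eigenvalue. Nash's inequality \cite{Nash} bounds its norm from $L^1$ to $L^2$ by $C(\nu r)^{-1/2}$. Consequently
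\begin{equation}\label{kernel}
\norm{S(t,t')}_{L^1\to L^1}\le k(r):=\min\big\{1,\ C(\nu r)^{-1/2}e^{-\nu\lambda_1r/2}\big\}
\end{equation}
with $C=C(\Omega)$. The second estimate follows from $\zeta(t)=\int_t^\infty S(t,t')q(t')\,dt'$.
\end{proof}

\begin{lem}\label{vorticity}
For each $\sigma\in L^\infty(\Sigma)$ there is a unique $\omega\in L^\infty(Q)$ with
\begin{equation}\label{V}
\int_Q\omega\,L_u\zeta+\nu\int_\Sigma\sigma\,\partial_n\zeta=\int_Qf\cdot\nabla^\perp\zeta\qquad\text{for all }\zeta\in\calw.
\end{equation}
It satisfies
\begin{equation}\label{max}
\norm{\omega}_\infty\le\norm{\sigma}_\infty+C_\Omega\,\nu^{-1}\norm{\curl f}_\infty.
\end{equation}
If $u$ and $\sigma$ range over bounded subsets of $L^\infty$, then $\omega$ ranges over a precompact subset of $L^4(Q)$.
\end{lem}

\begin{proof}
With $q=-L_u\zeta$, identity \eqref{V} reads $\int_Q\omega q=\nu\int_\Sigma\sigma\partial_n\zeta+\int_Q\zeta\curl f$. By \eqref{L1}, the right-hand side extends to a bounded functional of $q\in L^1(Q)$. This gives existence, uniqueness and \eqref{max}.

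In the sense of distributions, $(\partial_t-\nu\Delta)\omega=\curl f-\Div(\omega u)$ with $\omega u$ bounded. Hence $\omega$ obeys uniform H\"older estimates on compact subsets of $Q$. Together with \eqref{max}, they imply precompactness.
\end{proof}

\subsection{Reformulation}

For $\mu\ge0$ we consider the following problem $(P_\mu)$. Find $(\omega,c,\sigma)\in L^\infty(Q)\times W^{1,\infty}(\T)\times L^\infty(\Sigma)$ such that, with $u=u[\omega,c]$, the inequalities in \eqref{law} hold almost everywhere, \eqref{V} holds, and
\begin{equation}\label{C}
E(\dot c+\mu c)+\int_\Omega\omega\,u\cdot\nabla H+\nu\int_{\partial\Omega}\sigma\,\partial_nH=\int_\Omega f\cdot\nabla^\perp H .
\end{equation}
The damping $\mu$ is auxiliary. Note that $u\cdot\nabla H$ does not depend on $c$.

\begin{lem}\label{equiv}
If $(\omega,c,\sigma)$ solves $(P_0)$, then $(u[\omega,c],\sigma)$ is a weak time-periodic solution.
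\end{lem}

\begin{proof}
Every test field in Definition \ref{weak} has the form $\varphi=\nabla^\perp\chi$, where $\chi=\rho(t)H+\zeta$ with $\rho$ smooth and $\zeta\in\calw$. Since $u\cdot\nabla u=\omega u^\perp+\nabla|u|^2/2$, we have
\[
\int_\Omega(u\cdot\nabla u)\cdot\varphi=\int_\Omega\omega\,u\cdot\nabla\chi,\qquad\int_\Omega u\cdot\partial_t\varphi=Ec\dot\rho-\int_\Omega\omega\,\partial_t\zeta.
\]
Moreover $\curl\varphi=\Delta\zeta$. Thus \eqref{weakform} is the sum of \eqref{V} and of \eqref{C} tested with $\rho$.
\end{proof}

\section{Proof of main theorems}

The central step is the following a priori estimate.

\begin{lem}\label{apriori}
Let $\mu>0$ and the law be admissible. Every solution to $(P_\mu)$ satisfies \eqref{bound}, with $C$ depending only on $\Omega$ and $\beta$.
\end{lem}

\begin{proof}
Put $M:=\norm{\omega}_\infty$. By Lemma \ref{adjoint} there is $\zeta\in\calw$ with $L_u\zeta=-u\cdot\nabla H$. The function $\chi:=H+\zeta$ then satisfies
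\[
L_u\chi=0,\qquad\chi|_{\Gamma_0}=0,\qquad\chi|_{\Gamma_1}=1.
\]
Testing with $\min\{\chi,0\}$ and $\max\{\chi-1,0\}$ shows that $0\le\chi\le1$. It follows that $|\zeta|\le1$ and
\begin{equation}\label{hopf}
\partial_n\chi\ge0\ \text{ on }\Gamma_1,\qquad\partial_n\chi\le0\ \text{ on }\Gamma_0.
\end{equation}

We insert $\rho(t)\zeta$ in \eqref{V}, with an arbitrary smooth $\rho$. This shows that $\int_\Omega\omega\zeta$ has an absolutely continuous representative, and that
\[
-\frac d{dt}\int_\Omega\omega\zeta-\int_\Omega\omega\,u\cdot\nabla H+\nu\int_{\partial\Omega}\sigma\,\partial_n\zeta=\int_\Omega f\cdot\nabla^\perp\zeta.
\]
When \eqref{C} is added, the convective terms cancel:
\begin{equation}\label{key}
\frac d{dt}\Big(Ec-\int_\Omega\omega\zeta\Big)+\mu Ec+\nu\int_{\partial\Omega}\sigma\,\partial_n\chi=\int_{\Gamma_1}f_\tau-\int_\Omega\chi\curl f.
\end{equation}
By the definition of $\gamma$, the right-hand side is at most $2\nu E\gamma$ in modulus.

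We next bound the heat flux from below. This is a version of the classical fact that convection cannot lower the Nusselt number \cite{How}. Let $V(t):=\int_\Omega\chi(1-\chi)$, so that $0\le V\le|\Omega|/4$. Since $\chi(1-\chi)$ vanishes on $\partial\Omega$, we have $\int_\Omega u\cdot\nabla[\chi(1-\chi)]=0$, whatever the flux may be. Using \eqref{hopf} and Dirichlet's principle, we find
\begin{equation}\label{nusselt}
\dot V=-\nu\int_\Omega(1-2\chi)\Delta\chi=\nu\int_{\partial\Omega}|\partial_n\chi|-2\nu\int_\Omega|\nabla\chi|^2\le\nu\int_{\partial\Omega}|\partial_n\chi|-2\nu E.
\end{equation}

Now define
\[
Y:=Ec-\int_\Omega\omega\zeta+\gamma V,\qquad c_*:=\frac{s_0+D+\ell M}{h_-}.
\]
The function $Y$ is periodic and absolutely continuous, and
\begin{equation}\label{Yc}
-|\Omega|M\le Y-Ec\le|\Omega|(M+\gamma/4).
\end{equation}
At almost every time with $c>c_*$, estimate \eqref{slip} gives $u_\tau\ge s_0$ on $\Gamma_1$ and $u_\tau\le-s_0$ on $\Gamma_0$. By \eqref{sign} and \eqref{hopf}, we then have $\sigma\partial_n\chi\ge\gamma|\partial_n\chi|$ on all of $\partial\Omega$. Hence \eqref{key} and \eqref{nusselt} yield
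\begin{equation}\label{decay}
\dot Y\le-\mu Ec<0\quad\text{almost everywhere on }\{c>c_*\}.
\end{equation}
Thus $c\le c_*$ at a maximum point of $Y$. By \eqref{Yc}, it follows that $Ec\le Ec_*+|\Omega|(2M+\gamma/4)$ at all times. The same argument, applied to $-Ec+\int_\Omega\omega\zeta+\gamma V$, bounds $-c$. In view of \eqref{geom},
\begin{equation}\label{cbound}
h_-\norm{c}_\infty\le5\ell M+s_0+D+\ell\gamma/2.
\end{equation}

On the other hand, \eqref{max}, \eqref{growth} and \eqref{slip} give
\[
M\le\beta\big(h_+\norm{c}_\infty+\ell M+D\big)+K+C_\Omega\,\nu^{-1}\norm{\curl f}_\infty.
\]
After \eqref{cbound} is inserted, the coefficient of $M$ on the right is $\beta/\beta_\Omega<1$. This bounds $M$, and then $c$, by the right-hand side of \eqref{bound}. The bound for $u$ follows from \eqref{rep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with a closure property. Suppose that $\omega_j\to\omega$ boundedly and in $L^4(Q)$, that $c_j\to c$ uniformly, and that $\sigma_j\to\sigma$ weakly* in $L^\infty(\Sigma)$. Then $u_j:=u[\omega_j,c_j]$ tends to $u:=u[\omega,c]$ boundedly and in $L^4(\T;C(\overline\Omega))$. This suffices to pass to the limit in \eqref{V} and \eqref{C}. A subsequence of $(u_j)_\tau$ converges almost everywhere on $\Sigma$. By the semicontinuity of $b_\pm$ and Fatou's lemma, the inequalities in \eqref{law} pass to the limit as well.

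Fix $\mu\in(0,1]$ and $N>\gamma$, and replace $b_\pm$ by their truncations to $[-N,N]$. The truncated law is admissible with the same constants. Put $M_N:=N+C_\Omega\nu^{-1}\norm{\curl f}_\infty$, and consider the convex set
\[
\mathcal K:=\{(\omega,c,\sigma):\ |\omega|\le M_N,\ |c|\le R,\ |\sigma|\le N\}\subset L^4(Q)\times C(\T)\times L^\infty(\Sigma),
\]
where the last factor carries the weak* topology. To a point of $\mathcal K$, with $u=u[\omega,c]$, we assign the set of all $(\tilde\omega,\tilde c,\tilde\sigma)$ with the following properties:
\begin{itemize}
\item $\tilde\omega$ is the function given by Lemma \ref{vorticity} for $u$ and $\sigma$;
\item $\tilde c$ is the periodic solution of the linear equation obtained from \eqref{C} by writing $\tilde c$ for $c$ in the first term;
\item $\tilde\sigma$ satisfies the truncated inequalities \eqref{law} for $u$.
\end{itemize}
This set is convex and non-empty, since one may take $\tilde\sigma=b_+(\cdot,\cdot,u_\tau)$.

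As $u\cdot\nabla H$ does not depend on $c$, the norm of $\tilde c$ in $W^{1,\infty}(\T)$ is bounded independently of $R$. For large $R$, the images therefore lie in $\mathcal K$. By Lemma \ref{vorticity} and the theorems of Arzel\`a--Ascoli and Mazur, they lie in a compact, convex, metrizable subset of $\mathcal K$. The argument of the first paragraph shows that the graph is closed. The Kakutani--Fan--Glicksberg theorem \cite{Gli} provides a fixed point, which solves $(P_\mu)$ with the truncated law.

By Lemma \ref{apriori}, this solution satisfies \eqref{bound} uniformly in $N$ and $\mu$. By \eqref{growth}, the truncation is inactive for large $N$, and $\sigma$ is uniformly bounded. So is $\dot c$, by \eqref{C}. Using Lemma \ref{vorticity} and the closure property, we let $\mu\to0$ along a sequence and obtain a solution to $(P_0)$ that satisfies \eqref{bound}. Lemma \ref{equiv} completes the proof.
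\end{proof}

\begin{rem}\label{sharp}
Let $f=0$ and $b_\pm=-1$, so that \eqref{growth} holds and \eqref{sign} fails. A weak solution would satisfy \eqref{V} and \eqref{C} with $\mu=0$. Lemma \ref{vorticity} then gives $\omega=1$, and \eqref{C} becomes $E\dot c=-\int_{\Gamma_1}a$. There is thus no periodic solution when the flux has non-zero mean.
\end{rem}

\begin{proof}[Proof of Theorem \ref{absorb}]
Write the solution in the form \eqref{rep}. Let $0\le t_0<t_1$, and let $M$ be the maximum of $|\omega|$ over $\overline\Omega\times[t_0,t_1]$. We now solve $L_u\chi=0$ on $(t_0,t_1)$, with the same boundary values as before and $\chi(t_1)=H$. Then \eqref{hopf}--\eqref{Yc} remain valid with $\mu=0$, and with $\gamma'$ in place of $\gamma$ in the definition of $Y$ and in \eqref{Yc}. Instead of \eqref{decay} we obtain $\dot Y\le-\varepsilon E$ on $\{c>c_*\}$, where $\varepsilon:=2\nu(\gamma'-\gamma)>0$.

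We integrate up to $t_1$ from the last time at which $c\le c_*$, or from $t_0$ if there is no such time. We treat $-c$ in the same way. This gives
\begin{equation}\label{abs1}
|c(t_1)|\le\max\big\{|c(t_0)|-\varepsilon(t_1-t_0),\,c_*\big\}+\frac{4\ell M+\ell\gamma'/2}{h_-}.
\end{equation}
The maximum principle and the dual form of \eqref{kernel} give
\begin{equation}\label{abs2}
\norm{\omega(t_1)}_\infty\le k(t_1-t_0)\norm{\omega(t_0)}_\infty+\sup_{[t_0,t_1]}\norm{\sigma}_\infty+C_\Omega\,\nu^{-1}\norm{\curl f}_\infty,
\end{equation}
and $|\sigma|\le\beta(h_+|c|+\ell M+D)+K$.

First take $t_0=0$, and apply \eqref{abs1} and \eqref{abs2} at every time in $[0,t_1]$. We get $M\le(\beta/\beta_\Omega)M+C'$, where $C'$ depends on $u(0)$ but not on $t_1$. Hence $\omega$ and $c$ are bounded on $[0,\infty)$. Now let $t_1\to\infty$ and afterwards $t_0\to\infty$. The terms containing $c(t_0)$ and $\omega(t_0)$ disappear, and $M_\infty:=\limsup_{t\to\infty}\norm{\omega(t)}_\infty$ satisfies $M_\infty\le(\beta/\beta_\Omega)M_\infty+C$ with $C$ independent of the solution. The assertion follows from \eqref{abs1} and \eqref{rep}.
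\end{proof}

\begin{proof}[Proof of Corollary \ref{euler}]
Let $0<\nu\le1$. By \eqref{bound} and \eqref{growth}, the functions $\omega_\nu$ and $\sigma_\nu$ are uniformly bounded, and $u_\nu$ is bounded in $L^\infty(\T;W^{1,4}(\Omega))$. By \eqref{weakform}, $\int_\Omega u_\nu\cdot\varphi$ is uniformly Lipschitz in time for each smooth solenoidal field $\varphi(x)$ tangent to $\partial\Omega$. Hence, along a sequence, $u_\nu\to u$ uniformly, while $\omega_\nu$ and $\sigma_\nu$ converge weakly*. The limit satisfies \eqref{weakform} with $\nu=0$, and the inequalities in \eqref{law} persist as before.

Given $\eta$, choose a smooth function $A>0$ on $\overline Q$ with $A=-a$ on $\Sigma\cap\operatorname{supp}\eta$. Put $e_\nu:=\exp(-Ad/\nu)$ and $\zeta:=\eta(1-e_\nu)\in\calw$. Then $\nu\partial_n\zeta=\eta a$ on $\Sigma$, and
\[
L_{u_\nu}(\eta e_\nu)=\frac A\nu\,\eta\,\big(A|\nabla d|^2-u_\nu\cdot\nabla d\big)e_\nu+O\big((1+d/\nu)e_\nu\big).
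\]
The function $\eta(A|\nabla d|^2-u_\nu\cdot\nabla d)$ vanishes on $\Sigma$ and is uniformly $\frac12$-H\"older continuous in $x$. Therefore $\norm{L_{u_\nu}(\eta e_\nu)}_1\le C\nu^{1/2}$, and \eqref{V} turns into \eqref{inflow} as $\nu\to0$.
\end{proof}

We turn to the Dirichlet problem. From now on $\Omega$ has any number of boundary components, $T\le1$, and constants may depend on everything except $T$. We need the stationary estimate of \textsc{Korobkov}, \textsc{Pileckas} and \textsc{Russo}.

\begin{lem}\label{kpr}
Let $F$ and $v_*$ be smooth, with $\int_{\partial\Omega}v_*\cdot n=0$. The weak solutions to
\begin{equation}\label{steady}
-\nu\Delta v+\lambda\,v\cdot\nabla v+\nabla p=F,\quad\Div v=0,\quad v|_{\partial\Omega}=v_*,\qquad0\le\lambda\le1,
\end{equation}
form a bounded subset of $W^{1,2}(\Omega)$.
\end{lem}

\begin{proof}
This is the Leray--Schauder bound established in the proof of \cite[Theorem 1.1]{KPR}; see also \cite{Zhang}.
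\end{proof}

Put $X:=C(\T;L^4(\Omega))$. For a tensor field $G\in C(\T;L^2(\Omega))$, let $\cals G\in L^2(\T;W^{1,2}_0(\Omega))$ be the periodic solution to the Stokes system with force $-\Div G$. Clearly $\cals$ commutes with $\calp$.

\begin{lem}\label{stokes}
The operator $\cals:C(\T;L^2(\Omega))\to X$ is compact, and
\[
\norm{\cals\calp_\perp G}_X\le CT^{1/4}\max_t\norm{G}_2.
\]
\end{lem}

\begin{proof}
Let $\mathcal A$ be the Stokes operator and $\mathcal N(r):=-e^{-\nu r\mathcal A}\Div$. Then $\cals G(t)=\int_0^\infty\mathcal N(r)G(t-r)\,dr$. The spectral theorem and Ladyzhenskaya's inequality give, for some $\varepsilon>0$,
\[
\norm{\mathcal N(r)}_{L^2\to L^4}\le Cr^{-3/4}e^{-\varepsilon r},\qquad\norm{\mathcal N'(r)}_{L^2\to L^4}\le Cr^{-7/4}.
\]
Each $\mathcal N(r)$ is compact and the kernel is integrable, so $\cals$ is compact by the Arzel\`a--Ascoli theorem.

If $\calp G=0$, then $G$ has a periodic primitive whose $L^2$-norm is at most $T\max_t\norm G_2$. We estimate the integral over $(0,T)$ directly and integrate by parts on $(T,\infty)$. Both parts are bounded by $CT^{1/4}\max_t\norm G_2$.
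\end{proof}

Solving a Neumann problem for each $\theta$, we find a smooth field $Z(x,\theta)$ such that $Z-\calp_\perp g$ is a gradient, $\Div Z=0$ and $Z\cdot n=\calp_\perp u_*\cdot n$. It satisfies $\calp Z=0$. Functions of $\theta$ will be evaluated at $\theta=t/T$.

\begin{lem}\label{layer}
The Stokes system with force $\calp_\perp f$ and boundary values $\calp_\perp u_*$ has a periodic solution $z$ with $\calp z=0$ and $\norm{z-Z}_X\le CT^{1/8}$.
\end{lem}

\begin{proof}
Let $y$ be a smooth extension of $(\calp_\perp u_*-Z)_\tau$ with $\calp y=0$. Choose $\rho\in C_0^\infty([0,1))$ with $\rho(0)=1$, and put
\[
\delta:=T^{1/2},\qquad B:=-\nabla^\perp\big(d\,\rho(d/\delta)\,y\big).
\]
Then $Z+B=\calp_\perp u_*$ on $\Sigma$. The field $B$ is supported in $\{d\le\delta\}$, and $|\partial_\theta^i\nabla^jB|\le C_{ij}\delta^{-j}$. The remainder $r:=z-Z-B$ has to solve the Stokes system with zero boundary values and force
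\[
q:=\calp_\perp f_0+\nu\Delta Z+\nu\Delta B-T^{-1}\partial_\theta B.
\]
The Fourier coefficients of $q$ in $\theta$ satisfy $q_0=0$ and $\norm{q_j}_4\le Cj^{-2}T^{-1}\delta^{1/4}$ for $j\ne0$. The resolvent estimate for the Stokes operator in $L^4$ \cite{Giga}, at the points $2\pi ij/T$, gives $\norm{r_j}_4\le CT|j|^{-1}\norm{q_j}_4$. Summing over $j$, we find $\norm r_X+\norm B_X\le C\delta^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Put $F:=\calp f_0-\Div\calp(Z\otimes Z)$ and $v_*:=\calp u_*$, and let $U$ solve \eqref{steady} with $\lambda=0$. By Lemma \ref{kpr} there is $R$, independent of $T$, such that $\norm{v-U}_4<R$ for all solutions to \eqref{steady}. The field $u=z+U+w$ solves our problem if $w\in X$ is a fixed point of the compact map
\[
\mathcal J(w):=\cals\big[(z+U+w)\otimes(z+U+w)-\calp(Z\otimes Z)\big].
\]
By the Leray--Schauder principle, it suffices to show that for small $T$ there is no $w$ with $\norm w_X=R$ and $w=\lambda\mathcal J(w)$ for some $\lambda\in[0,1]$.

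Suppose that such $w$ and $\lambda$ exist for a sequence $T\to0$. Put $v:=U+\calp w$. Lemma \ref{stokes} gives $\norm{\calp_\perp w}_X\le CT^{1/4}$. By Lemma \ref{layer}, we then have $\norm{z+U+w-v-Z}_X\le CT^{1/8}$. Since $\calp Z=0$, averaging the equation for $w$ yields
\[
v-U=\lambda\,\cals[v\otimes v+G],\qquad\norm G_2\le CT^{1/8},
\]
with $G$ independent of time. Hence $v$ is bounded in $W^{1,2}(\Omega)$. Along a subsequence, $\lambda$ converges and $v$ converges in $L^4(\Omega)$ to a solution of \eqref{steady} with $\norm{v-U}_4=R$. This contradicts the choice of $R$.
\end{proof}

\end{document}
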